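\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\eq}{^{\mathrm{eq}}}
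\newcommand{\Q}{\mathbf Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\widehat G_L}
\newcommand{\E}{\mathrel{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\SOP}{\mathrm{SOP}}

\title[Kim-independence and minimality]{Kim-independence, stable embeddedness, and minimality of automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Yaacov and Tsankov proved that the automorphism group of a stable $\aleph_0$-categorical structure is totally minimal. We treat all classical $\aleph_0$-categorical structures with an $\NSOP_1$ theory, in particular all simple ones. Every semigroup topology on the automorphism group that is coarser than the usual one is given by pointwise convergence on a set of imaginaries, and the group is totally minimal exactly when all $\emptyset$-definable sets of imaginaries are stably embedded. With metric imaginaries in place of classical ones, this criterion holds for every Roelcke precompact Polish group. We also construct an $\aleph_0$-categorical structure without the strict order property for which both classical statements fail.
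\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the topologies that lie below the topology of pointwise convergence on the automorphism group of an $\aleph_0$-categorical structure. The structure may be metric; discrete structures are called \emph{classical}.

\begin{dfn}
A Hausdorff topological group is \emph{minimal} if it has no strictly coarser Hausdorff group topology. It is \emph{totally minimal} if all of its continuous homomorphisms onto Hausdorff topological groups are open.
\end{dfn}

Ben Yaacov and Tsankov \cite[Theorem~4.6]{BT} proved that $\Aut(M)$ is totally minimal whenever $M$ is $\aleph_0$-categorical and stable. Without stability this can fail in two quite different ways. For the random bipartite graph, pointwise convergence on one side is a strictly coarser Hausdorff topology. The reason is that this side is not \emph{stably embedded}: some of its definable subsets cannot be defined with parameters taken from it. For $(\Q,<)$, all $\emptyset$-definable sets are stably embedded, but the group embeds densely in the connected group $\Homeo^+([0,1])$.

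Which oligomorphic groups are minimal is a question of Dikranjan and Megrelishvili \cite{DM}, and \cite[Problem~2]{GN} asks for a description of all coarser Hausdorff group topologies. Ghadernezhad and de la Nuez Gonz\'alez \cite{GN} obtained answers for free amalgamation classes and for certain one-based simple structures with weak elimination of imaginaries. Together with Marimon and Pinsker \cite[Theorem~C]{NGMP}, they extended the second result to \emph{semigroup topologies}, those for which multiplication is jointly continuous. Their hypothesis is that algebraic closure is locally finite and that algebraic independence satisfies independent $3$-amalgamation. These theorems also apply to some structures that are not $\aleph_0$-categorical, but they restrict the geometry of algebraic closure, and they do not cover all stable structures.

Our main theorem needs no assumption on algebraic closure or on imaginaries. For an invariant set $D\subseteq M\eq$, let $\tau_D$ be the topology of pointwise convergence on $D$.

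\begin{thm}\label{th:main}
Let $M$ be a classical $\aleph_0$-categorical structure whose theory is $\NSOP_1$, and let $G=\Aut(M)$.
\begin{enumerate}
\item The map $D\mapsto\tau_D$ is an order isomorphism from the invariant, definably closed subsets of $M\eq$ onto the semigroup topologies on $G$ that are coarser than the usual one.
\item $G$ is totally minimal if and only if every $\emptyset$-definable subset of $M\eq$ is stably embedded.
\end{enumerate}
\end{thm}

Thus, for these theories, the first kind of failure is the only one. Stable and simple theories are $\NSOP_1$, and in a stable theory the condition in (ii) always holds. By results of Mutchnik \cite{Mut} and Chernikov \cite{Che}, which we do not use, $\NSOP_1$ is the same as $\NSOP_3$.

\begin{cor}\label{c:main}
Let $M$ and $G$ be as in Theorem~\ref{th:main}.
\begin{enumerate}
\item If $G$ has a continuous homomorphism with dense image in a Polish group $H$, then $H$ is isomorphic to a closed subgroup of $S_\infty$.
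\item If $M$ has weak elimination of imaginaries and $G$ is transitive on $M$, then $G$ is totally minimal.
\end{enumerate}
\end{cor}

For arbitrary $M$, part (i) is proved in \cite[Corollary~4.9]{BT} for those $H$ whose topology is determined by weakly almost periodic functions. The next theorem is easier than Theorem~\ref{th:main}. It covers metric structures, and so contains the theorem of Ben Yaacov and Tsankov in its full generality.

\begin{thm}\label{th:metric}
Let $G$ be the automorphism group of an $\aleph_0$-categorical metric structure $M$.
\begin{enumerate}
\item $G$ is totally minimal if and only if every metric imaginary sort of $M$ is stably embedded.
\item If the theory of $M$ is $\NSOP_3$ (for example, stable), then every semigroup topology on $G$ coarser than the usual one is a group topology.
\end{enumerate}
\end{thm}

In view of $(\Q,<)$, the natural guess is that Theorem~\ref{th:main} only requires the absence of the strict order property. This is false.

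\begin{thm}\label{th:example}
There is a classical $\aleph_0$-categorical structure $M$ without the strict order property, with weak elimination of imaginaries and a transitive automorphism group $G$, such that every $\emptyset$-definable subset of $M\eq$ is stably embedded and $G$ is not totally minimal. Moreover, $G$ has a coarser group topology that is not of the form $\tau_D$.
\end{thm}

We have not been able to decide whether Theorem~\ref{th:main} holds for $\NSOP_n$ theories when $n\geq4$.

The proof of Theorem~\ref{th:main} uses the graph in which two indiscernible sequences are adjacent if their concatenation is indiscernible. This graph goes back to Shelah \cite{She}. Kim \cite{Kim} bounded the diameter of its components in $\NSOP_1$ theories satisfying the existence axiom for forking, and Bossut \cite{Bos} did so for hyperimaginaries, under a corresponding existence assumption. Our Lemma~\ref{l:patterns} is modelled on Kim's argument. The existence axiom fails in some $\NSOP_1$ theories \cite{Mut2}, and we do not assume it. Instead, we use a minimal idempotent ultrafilter to build sequences whose component depends only on their Lascar strong type over a given finite set. Hanson \cite{Han} obtained sequences with this property from an Erd\H{o}s cardinal, and Watson \cite{Wat} obtained them in ZFC for theories with bounded $k$-splitting.

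In Section~\ref{s:general} we prove Theorem~\ref{th:metric}. Section~\ref{s:lines} constructs the indiscernible sequences, and Section~\ref{s:main} uses them to prove Theorem~\ref{th:main} and Corollary~\ref{c:main}. Section~\ref{s:example} contains the proof of Theorem~\ref{th:example}.

\section{Coarser topologies on Roelcke precompact Polish groups}\label{s:general}

In this section $M$ is an $\aleph_0$-categorical metric structure and $G=\Aut(M)$. Equivalently, $G$ is any Roelcke precompact Polish group \cite[Section~2]{BT}. We write $(\GL,d_L)$ for the left completion of $G$ and $R(G)$ for its Roelcke compactification.

\subsection{Stable embeddedness}
A \emph{metric imaginary sort}, or simply a \emph{sort}, is a complete separable metric space $X$ with a continuous isometric action of $G$ whose space of orbit closures $X\sslash G$ is compact. The space $\GL$ is a sort, $R(G)=\GL^2\sslash G$, and countable products of sorts are sorts \cite[Theorem~2.4]{BT}. A \emph{formula} on a sort is a continuous invariant real function on it. Formulas are bounded and uniformly continuous. We denote by $\tau_X$ the topology on $G$ of pointwise convergence on $X$.

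\begin{dfn}
A sort $X$ is \emph{stably embedded} if, for every formula $\varphi$ on $X^n\times\GL$, the function $\varphi(\cdot,1)$ is a uniform limit of functions $\psi(\cdot,c)$, where $\psi$ is a formula and $c$ is a finite tuple from $X$.
\end{dfn}

The parameter $1\in\GL$ plays the role of an enumeration of $M$. For a $\emptyset$-definable set in a classical structure, this is therefore the usual notion. The following is a metric version of a lemma from the appendix of \cite{CH}. Put $\Delta_\varphi(u,v)=\sup_x|\varphi(x,u)-\varphi(x,v)|$; this is a formula on $\GL^2$.

\begin{prp}\label{p:se}
For a sort $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is stably embedded;
\item for every formula $\varphi$ on $X^n\times\GL$, we have $\Delta_\varphi(1,g)\to0$ as $g\to1$ in $\tau_X$;
\item the homomorphism $\pi\colon G\to\Iso(X)$ is open onto its image.
\end{enumerate}
\end{prp}

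\begin{proof}
(i) $\Rightarrow$ (ii). If $\varphi(\cdot,1)$ is within $\eps$ of $\psi(\cdot,c)$, then $\varphi(\cdot,g)$ is within $\eps$ of $\psi(\cdot,gc)$. Now use the uniform continuity of $\psi$.

(ii) $\Rightarrow$ (i). Given $\eps>0$, choose a finite tuple $c$ from $X$ and $r>0$ such that $d(gc,c)<r$ implies $\Delta_\varphi(1,g)\leq\eps$. Then
\[
\psi(x,z)=\inf_{g\in G}\bigl(\varphi(x,g)+2\|\varphi\|r^{-1}d(gc,z)\bigr)
\]
is a formula, and $\varphi(x,1)-\eps\leq\psi(x,c)\leq\varphi(x,1)$.

(iii) $\Rightarrow$ (ii). The set $\{g:\Delta_\varphi(1,g)<\eps\}$ is open, and it is a union of cosets of $\ker\pi$.

(ii) $\Rightarrow$ (iii). Let $U=\{g:d_L(1,g)<\eps\}$. We claim that the $\tau_X$-closure of $U$ is a $\tau_X$-neighbourhood of $1$. If not, take $g_k$ outside this closure with $g_k\to1$ in $\tau_X$. By compactness of $R(G)$ we may assume that $h_k\to b$ and $h_kg_k\to b'$ in $\GL$, for suitable $h_k\in G$. By (ii), $\Delta_\varphi(b,b')=0$ for all $\varphi$. Fix $k$ such that $c=h_k^{-1}b$ and $c'=h_k^{-1}b'$ are within $\eps/3$ of $1$ and $g_k$, respectively. For each $x\in X^n$, no formula separates $(x,c)$ from $(x,c')$, so these pairs have the same orbit closure. Hence there are $f\in G$, arbitrarily $\tau_X$-close to $1$, with $d_L(fc,c')<\eps/3$. They satisfy $f^{-1}g_k\in U$, so $g_k$ lies in the closure of $U$, a contradiction.

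Let $H$ be the closure of $\pi(G)$. By the claim, images of non-empty open sets are somewhere dense in $H$. So preimages of meagre sets are meagre, and $\pi(G)$ is non-meagre. By Pettis's theorem $\pi(G)=H$, and a continuous surjective homomorphism of Polish groups is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:metric}\,(i)]
If $G$ is totally minimal, condition (iii) above holds for all sorts. Conversely, by \cite[Proposition~4.3]{BT}, it suffices to show that a continuous homomorphism $\pi$ from $G$ to a Polish group $H$ is onto if its image is dense. The left completion $X$ of $H$ has a dense $G$-orbit, so it is a sort, and $H$ embeds in $\Iso(X)$. If $X$ is stably embedded, then $\pi$ is open onto its image. This image is then Polish, hence closed.
\end{proof}

\begin{rmk}
In a stable theory every sort is stably embedded. Indeed, suppose that (ii) fails for $\varphi$. Then there is $\eps>0$ such that every non-empty $\tau_X$-open set has two non-empty $\tau_X$-open subsets on which, for some $x$, the values of $\varphi(x,\cdot)$ are $\eps$ apart. Iterating gives continuum many $\varphi$-types at mutual uniform distance at least $\eps$. For stable $\varphi$ this contradicts the definability of types \cite[Proposition~5.3]{BT}.
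\end{rmk}

\subsection{Semigroup topologies}
Let $\MM\succ M$ be a monster model and let $\Xi$ be the set of elementary embeddings $M\to\MM$, viewed as tuples. It contains $G$, and $G$ acts on it on the right by composition. The space $R(G)$ is the space of types of pairs from $\Xi$, with $g$ corresponding to $\tp(1,g)$ \cite[Section~2.2]{BT}. Types of tuples from $G$ are dense among types of tuples from $\Xi$.

A theory is $\NSOP_3$ if for every indiscernible sequence $(x_i)$ there are $z_0,z_1,z_2$ with
\[
z_0z_1\equiv z_1z_2\equiv z_2z_0\equiv x_0x_1.
\]
Stable theories have this property, since their indiscernible sequences are indiscernible sets. So do classical $\NSOP_1$ theories \cite{DS}.

\begin{proof}[Proof of Theorem~\ref{th:metric}\,(ii)]
Let $\tau$ be a coarser semigroup topology, and let $K$ be the intersection of the closures in $R(G)$ of the $\tau$-neighbourhoods of $1$. Suppose that a net $(g_i)$ converges to a point of $K$. Each $\tau$-neighbourhood $W$ of $1$ is also a usual neighbourhood, so eventually $g_i\in WWW$. Thus $g_i\to1$ in $\tau$. By compactness, a net tends to $1$ in $\tau$ if and only if all its cluster points lie in $K$.

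Write $x\preceq y$ if $\tp(x,y)\in K$. This is a type-definable reflexive relation on $\Xi$. To see that it is transitive, let $x\preceq y\preceq z$ and approximate $\tp(x,y,z)$ by $\tp(1,g_i,g_ih_i)$. Then $g_i$ and $h_i$ tend to $1$ in $\tau$, so $g_ih_i$ does too.

Let $p\in K$, and choose $x_0,x_1,\dots$ with $\tp(x_i,x_{i+1})=p$. For $i<j$, the pair $(x_i,x_j)$ satisfies the type-definable condition
\[
\theta(x,y):\quad\exists x',y'\ \bigl(x\preceq x',\ \tp(x',y')=p,\ y'\preceq y\bigr),
\]
which implies $x\preceq y$. Extracting an indiscernible sequence and applying $\NSOP_3$, we get a $\theta$-cycle $z_0,z_1,z_2$. If $x',y'$ witness $\theta(z_0,z_1)$, then $y'\preceq z_1\preceq z_2\preceq z_0\preceq x'$. So $K$ is closed under exchanging the two coordinates. Hence inversion is $\tau$-continuous at $1$, and therefore everywhere.
\end{proof}

We note a consequence for the monoid $\GL$ of elementary self-embeddings of $M$. For classical structures with modular algebraic closure, its conclusion is given by \cite[Theorem~B]{NGMP}.

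\begin{cor}
If $G$ is minimal and the theory is $\NSOP_3$, in particular if it is stable, then $\GL$ has no strictly coarser Hausdorff semigroup topology.
\end{cor}

\begin{proof}
A coarser Hausdorff semigroup topology $\tau$ restricts to the usual topology on $G$. So there is a $\tau$-open $U\ni1$ with $U\cap G$ of diameter at most $\eps$. As $G$ is dense, $U$ has diameter at most $\eps$. For $x\in\GL$, the orbit $Gx$ is dense, so $gx\in U$ for some $g$. Then $g^{-1}U$ is a $\tau$-neighbourhood of $x$ of diameter at most $\eps$.
\end{proof}

\section{Indiscernible sequences over a finite set}\label{s:lines}

From now on $M$ is classical and $\aleph_0$-categorical. We identify an element of $\Xi$ with the model it enumerates. Fix a finite tuple $\alpha$ in $M$, and for $a\equiv\alpha$ put $\Xi_a=\{y\in\Xi:y(\alpha)=a\}$.

For $N\in\Xi$ and an ultrafilter $\cV$ on $G^I$, let $N\cV$ be the limit along $\cV$ of the global types of the families $(Ng_i)_{i\in I}$. It is finitely satisfiable in $N$. Since $M$ is saturated and homogeneous, we have:
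\begin{equation}\label{eq:approx}
\text{for every $B\in\Xi^I$, there is $\cV$ such that $N\cV$ extends $\tp(B/N)$.}
\end{equation}
If $N$ and all members of $B$ lie in $\Xi_a$, then $\cV$ can be taken on $G_\alpha^I$.

\subsection{Lines}
Let $\Lambda$ be an indiscernible sequence in some $\Xi_a$, indexed by $\Q$. A \emph{line} is a sequence with the same type as $\Lambda$. Its \emph{base} is the common value of its terms at $\alpha$. Subsequences of order type $\Q$ are regarded as lines by reindexing. We write $\ell\to\ell'$ if the concatenation $\ell+\ell'$ is indiscernible. Two lines are \emph{connected} if they are related by the equivalence relation generated by $\to$. The next lemma needs no assumption on the theory beyond $\aleph_0$-categoricity.

\begin{lem}\label{l:lines}
The sequence $\Lambda$ can be chosen so that the following hold.
\begin{enumerate}
\item If $\ell,\ell',\ell''$ are lines, $\ell+\ell'+\ell''$ is indiscernible and $N$ is a term of $\ell$, then $\tp(\ell'/N\ell'')$ is finitely satisfiable in $N$.
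\item Two lines with base $a$ that have the same type over some $L\in\Xi_a$ are connected.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H=G_\alpha$, as a discrete group, and let $\cU$ be an idempotent in a minimal left ideal of $\beta H$ (see \cite{HS}). We write $(\cU g)$ for ``for $\cU$-almost all $g$''. Idempotence says that $(\cU g)(\cU g')\,\theta(gg')$ is equivalent to $(\cU g)\,\theta(g)$.

\emph{The construction.} Call $f\colon H^n\to M$ equivariant if $f(hh_1,\dots,hh_n)=hf(h_1,\dots,h_n)$. Choose a countable family $F$ of equivariant functions that contains $f_m(h)=hm$ for each $m\in M$, and is closed under Skolem functions in the following sense. Whenever $\varphi(z,\bar w)$ is a formula and $\bar t(\bar h)$ is a tuple of members of $F$ applied to increasing subtuples of $\bar h=(h_1,\dots,h_n)$, there is $f\in F$ such that
\[
M\models\exists z\,\varphi(z,\bar t(\bar h))\rightarrow\varphi(f(\bar h),\bar t(\bar h))\qquad\text{for all }\bar h\in H^n.
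\]
Such an $f$ can be chosen equivariant because $H$ acts freely on $H^n$.

Order $\Q\times\Q$ lexicographically. We choose elements $b_{f,s}\in\MM$, for $f\in F$ and $s$ an increasing tuple from $\Q\times\Q$ of the arity of $f$, by prescribing their type. If all indices in $s_1,\dots,s_k$ are among $j_1<\dots<j_n$, then $\varphi(b_{f_1,s_1},\dots,b_{f_k,s_k})$ is to hold if and only if
\begin{equation}\label{eq:type}
(\cU g_1)\cdots(\cU g_n)\quad M\models\varphi\bigl(f_1(h_{s_1}),\dots,f_k(h_{s_k})\bigr),\qquad\text{where }h_{j_t}=g_1\cdots g_t.
\end{equation}
By idempotence, unused indices do not affect this condition. So it defines a complete type, invariant under order-preserving changes of the indices.

For each index $j$, the tuple $y_j=(b_{f_m,j})_{m\in M}$ lies in $\Xi_a$, for some $a$ independent of $j$. For $i\in\Q$, let $N_i$ consist of the $b_{f,s}$ with $s$ in $\{i\}\times\Q$. By the Tarski--Vaught test it is a countable model containing $a$. Enumerate $N_0$ as an element of $\Xi_a$, enumerate every $N_i$ in the corresponding way, and put $\Lambda=(N_i)_{i\in\Q}$.

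(i). We may work with subsequences of $\Lambda$, with $N=N_i$. A formula involves finitely many indices. Those coming from $\ell'$ can be moved, preserving the order, into $\{i\}\times\Q$, above those coming from $N_i$.

(ii). Let $\ell^-=(N_i)_{i<0}$, $\ell^+=(N_i)_{i>0}$ and $L_0=y_j$, where $j=(0,0)$. Suppose that $\varphi(\ell^-,\ell^+)$ holds, and apply \eqref{eq:type} with $j$ among the indices. Fix suitable values for the variables $g_t$ up to the index $j$. Then $h_j$ is a fixed element of $H$, the terms from $\ell^-$ form a fixed tuple $\bar m$ in $M$, and equivariance gives $\varphi(L_0(h_j^{-1}\bar m),\ell^+)$. Thus $\tp(\ell^-/\ell^+)$ is finitely satisfiable in $L_0$.

For $L\in\Xi_a$, let $p_L=\{\varphi(z,\bar m):\ \models\varphi(\ell^+,L(\bar m))\}$. This is a point of a space of types over $M$, on which $H$ acts. Put $p=p_{L_0}$. To compute $p$ by \eqref{eq:type}, we may normalize $h_j=1$. Splitting the first variable after $j$ into a product of two, by idempotence, and using equivariance, we find
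\[
\varphi(z,\bar m)\in p\iff(\cU g)\ \varphi(z,g^{-1}\bar m)\in p.
\]
In other words, $p=\cU\cdot p$. Since $\cU$ belongs to a minimal left ideal, the orbit closure $\beta H\cdot p$ is a minimal flow.

Now let $L\in\Xi_a$ be arbitrary. By \eqref{eq:approx}, there is an ultrafilter $\cV$ on $H$ such that $L_0\cV$ extends $\tp(L/L_0)$. Let $L_1$ realize $L_0\cV$ over $L_0\ell^+$. Then $p_{L_1}=\lim_{h\to\cV}h^{-1}p$, so by minimality $p$ lies in the orbit closure of $p_{L_1}$. Consequently, each formula $\varphi(\ell^+,w)$ with a solution in $L_0$ has a solution in $L_1$. Hence $\tp(\ell^-/\ell^+)$ is also finitely satisfiable in $L_1$.

For $k=0,1$, extend $\tp(\ell^-/\ell^+)$ to a global type finitely satisfiable in $L_k$, hence $L_k$-invariant. If $\sigma\in\Aut(\MM/L_k)$ and $\ell$ realizes this type over $\ell^+\cup\sigma\ell^+$, then $\ell\to\ell^+$ and $\ell\to\sigma\ell^+$. So the component of $\ell^+$ is fixed by $\Aut(\MM/L_0)$ and by $\Aut(\MM/L_1)$. As $L\equiv_{L_0}L_1$, it is fixed by $\Aut(\MM/L)$. Every line is conjugate to $\ell^+$, so (ii) follows.
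\end{proof}

We fix such a sequence $\Lambda$.

\subsection{Kim-independence}
A formula $\varphi(z,y)$ has $\SOP_1$ if there are tuples $(e_\eta)_{\eta\in2^{<\omega}}$ such that the formulas $\varphi(z,e_\eta)$ are consistent along every branch, while $\varphi(z,e_{\eta1})\wedge\varphi(z,e_\nu)$ is inconsistent whenever $\nu$ extends $\eta0$. Until the end of Section~\ref{s:main}, we assume that the theory is $\NSOP_1$, that is, no formula has $\SOP_1$.

We write $c\ind_Nb$ for Kim-independence over a model $N$. A \emph{coheir sequence} over $N$ is a Morley sequence of a global type finitely satisfiable in $N$. We use the following results of Kaplan and Ramsey \cite[Sections~3, 5 and~6]{KR}.

\begin{fct}\label{f:KR}
Let $N$ be a model.
\begin{enumerate}
\item (Kim's lemma and extension.) Let $\Sigma(z,y)$ be a partial type over $N$. If $\bigcup_n\Sigma(z,b_n)$ is consistent for some coheir sequence $(b_n)$ over $N$ in $\tp(b/N)$, then $\Sigma(z,b)$ has a realization $c$ with $c\ind_Nb$.
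\item The relation $\ind_N$ is symmetric, and $c\ind_Nb$ holds if $\tp(c/Nb)$ is finitely satisfiable in $N$.
\item (Independence theorem.) If $b\ind_Nb'$, $c\ind_Nb$, $c'\ind_Nb'$ and $c\equiv_Nc'$, then there is $c''$ with $c''\equiv_{Nb}c$ and $c''\equiv_{Nb'}c'$.
\end{enumerate}
\end{fct}

Fix $x\in\Xi$. A \emph{pattern} is the type over $x$ of an $x$-indiscernible line. A pattern is \emph{extracted} from a line $\ell$ if each of its formulas is satisfied by some increasing tuple from $\ell$. By Ramsey's theorem, some pattern can be extracted from every line. For patterns $u,v$, write $u\to v$ if they are realized by lines $\ell,\ell'$ with $\ell\to\ell'$.

\begin{lem}\label{l:patterns}
\leavevmode
\begin{enumerate}
\item If $u\to v$, $\ell$ realizes $u$, and $N$ is a term of $\ell$, then there is $\ell'$ realizing $v$ with $\ell\to\ell'$ and $x\ind_N\ell'$.
\item The relation $\to$ is an equivalence relation on patterns.
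\item Patterns extracted from connected lines are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Take $\ell'$ realizing $v$ with $\ell\to\ell'$. By Ramsey's theorem we may assume that it is indiscernible over $\ell x$. Cut it into lines $\dots+\ell_2+\ell_1+\ell_0$. By Lemma~\ref{l:lines}(i), $(\ell_n)$ is a coheir sequence over $N$. Since $\ell_n\equiv_{Nx}\ell'$ for all $n$, Fact~\ref{f:KR}(i), applied to $\tp(x/N\ell')$, gives $x\ind_N\ell'$.

(ii). Reflexivity is clear, so it suffices to show that $u\to v$ and $u\to w$ imply $v\to w$. Let $\ell$ realize $u$, let $N$ be one of its terms, and let $\ell',\ell''$ be given by (i) for $v,w$. Choose lines $k',k''$ with $\ell+k'+k''$ indiscernible. Then $k'\ind_Nk''$ by Lemma~\ref{l:lines}(i). Choose $x',x''$ with $x'k'\equiv_Nx\ell'$ and $x''k''\equiv_Nx\ell''$. The independence theorem yields $x^*$ with $x^*k'\equiv x\ell'$ and $x^*k''\equiv x\ell''$. Moving $x^*$ to $x$ gives $v\to w$.

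(iii). If $\ell\to\ell'$ and $u,v$ are extracted from $\ell,\ell'$, then $u\to v$ by compactness. Every line $\ell$ has such a continuation $\ell'$, so any two patterns extracted from $\ell$ are equivalent as well. Now follow a path.
\end{proof}

\section{Minimality for $\NSOP_1$ theories}\label{s:main}

Let $\tau$ be a group topology on $G$ coarser than the usual one, not necessarily Hausdorff. Let $d$ be a bounded, left-invariant, $\tau$-continuous pseudometric on $G$. The function $g\mapsto d(1,g)$ is Roelcke uniformly continuous, so it extends continuously to $R(G)$. In this way $d$ extends to a pseudometric on $\Xi$ that depends continuously on the type of the pair. Define
\[
x\E y\iff d(xg,yg)=0\text{ for all }g\in G.
\]
This is an equivalence relation, type-definable over $\emptyset$, and $x\E y$ implies $xg\E yg$. We apply it to families term by term.

\begin{lem}\label{l:extend}
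Let $N\E N'$, and let $B$ be a family in $\Xi$. There are $N''\equiv_NN'$ and $B''\E B$ such that $N''B''\equiv NB$.
\end{lem}

\begin{proof}
Take $\cV$ as in \eqref{eq:approx}, and let $(B_1,B_1')$ realize the limit along $\cV$ of the types of $(N\bar g,N'\bar g)$ over $NN'$. Then $B_1\E B_1'$ and $NB_1\equiv NB\equiv N'B_1'$. Apply an automorphism over $N$ that sends $B_1$ to $B$.
\end{proof}

The next lemma amounts to Kim's lemma over the $E$-class of a model. Its proof adapts the tree construction of \cite[Section~2]{KR}.

\begin{lem}\label{l:kim}
Let $N,N',x\in\Xi$ with $N\E N'$. There are $N''\E N$ and $x''\E x$ such that $N''x''\equiv N'x$ and $N''\ind_Nx$.
\end{lem}

\begin{proof}
For tuples from $\Xi$, write $y\approx y'$ if $\sigma y\E y'$ for some automorphism $\sigma$. For every ultrafilter $\cV$ on a power of $G$,
\begin{equation}\label{eq:inv}
Ny\approx Ny',\quad w\models N\cV|_{Ny},\quad w'\models N\cV|_{Ny'}\quad\Longrightarrow\quad Nyw\approx Ny'w'.
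\end{equation}
Indeed, let $\sigma$ witness $Ny\approx Ny'$, and let $(w_1,w_2)$ realize the limit along $\cV$ of $((\sigma N)\bar g,N\bar g)$ over $N,\sigma N,\sigma y,y'$. Then $(N,y,w)\equiv(\sigma N,\sigma y,w_1)\E(N,y',w_2)\equiv(N,y',w')$.

Let $r=\tp(N',x)$, and let $\Sigma(z,y)$ be the partial type over $N$ that says
\[
z\E N\quad\text{and}\quad\exists y'\ \bigl(y'\E y\text{ and }r(z,y')\bigr).
\]
For a tuple $e$, let $\Sigma(z,e)$ be the union of the $\Sigma(z,y)$ over the terms $y$ of $e$. Its consistency depends only on the $\approx$-class of $Ne$.

Choose ultrafilters $\cV,\cV'$ on $G$ with $N\cV\supseteq\tp(x/N)$ and $N'\cV'\supseteq\tp(x/N')$. Put $q=N\cV$ and $q'=N\cV'$. As $Ng\E N'g$ for all $g$, each realization $y$ of $q'|_{NN'}$ is $E$-equivalent to some $y'\equiv_{N'}x$. Hence $\Sigma(N',y)$ holds, and $Ny\approx Nx$.

A \emph{realization} of a word $s_1\cdots s_n$ in the letters $q,q'$ is a tuple $(c_1,\dots,c_n)$ with $c_i\models s_i|_{Nc_{>i}}$. The word determines its type over $N$, and subtuples realize the corresponding subwords. Moreover, an initial segment realizes, over $N$ and the remaining terms, a type of the form $N\mathcal W$, where $\mathcal W$ is a product ultrafilter determined by the corresponding initial word. Call a word \emph{consistent} if $\Sigma(z,c_1\dots c_n)$ is. We have seen that $(q')^l$ is consistent for all $l$. By Fact~\ref{f:KR}(i), it is enough to show that $q^m$ is consistent for all $m$.

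Otherwise, there is $m$ such that $q^m(q')^l$ is consistent for all $l$, while $q^{m+1}(q')^l$ is inconsistent for some $l\geq1$, which we fix. Given $n$, realize the word
\[
q^m\bigl((q')^{l-1}q\cdot(q')^l\bigr)^n
\]
by a tuple $(p,b_1,b_1',\dots,b_n,b_n')$, where $p$ corresponds to $q^m$, each $b_i$ to $(q')^{l-1}q$, and each $b_i'$ to $(q')^l$. Then $\Sigma(z,pb_1'\dots b_n')$ is consistent. For $i\leq j$, the type of $Npb_ib_j'$ does not depend on $i,j,n$, and $\Sigma(z,pb_ib_j')$ is inconsistent. By compactness, there is a formula $\varphi(z;N,p,e)$, implied by $\Sigma(z,pe)$ and independent of $n$, such that
\[
Npee'\approx Npb_1b_1'\quad\Longrightarrow\quad\varphi(z;N,p,e)\wedge\varphi(z;N,p,e')\text{ is inconsistent}.
\]

Apply \eqref{eq:inv} with $y,y'$ the last terms of $b_i',b_i$. We obtain an automorphism $\sigma_i$ with $\sigma_ib_i'\E b_i$ that fixes the $E$-classes of $N$, of $p$, and of $b_j,b_j'$ for $j<i$. For $\eta=(\eta_1,\dots,\eta_k)\in2^k$, $1\leq k\leq n$, put
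\[
\sigma_\eta=\sigma_1^{\eta_1}\cdots\sigma_k^{\eta_k},\qquad e_\eta=\sigma_\eta b_k'.
\]
For $\eta\in2^n$, the automorphism $\sigma_\eta$ shows that $Npb_1'\dots b_n'\approx Npe_{\eta|1}\dots e_{\eta|n}$. So $\varphi$ is consistent along branches. If $\eta\in2^{k-1}$ and $\nu\in2^j$ extends $\eta0$, then $\sigma_\nu$ shows that $Npb_kb_j'\approx Npe_{\eta1}e_\nu$. So the instances of $\varphi$ at $\eta1$ and $\nu$ are inconsistent. As $n$ was arbitrary, $\varphi$ has $\SOP_1$, a contradiction.
\end{proof}

Let $\delta=\sup\{d(1,h):h\in G_\alpha\}$. By \eqref{eq:approx}, each $\Xi_a$ has $d$-diameter at most $\delta$. Call $a$ and $a'$ \emph{adjacent} if there are $N\in\Xi_a$ and $N'\in\Xi_{a'}$ with $N\E N'$. Say that $x\in\Xi$ is \emph{near} $a$ if there is a line with base $a$ all of whose terms are within distance $\delta$ of $x$. Both relations are invariant under automorphisms. The following is the key step.

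\begin{prp}\label{p:transfer}
If $x$ is near $a$ and $a'$ is adjacent to $a$, then $x$ is near $a'$.
\end{prp}

\begin{proof}
Let the line $k_0$ witness that $x$ is near $a$, and let $L\E L'$ witness the adjacency. Apply Lemma~\ref{l:extend} to $L,L',k_0$, and move the resulting copy of $L'$ back to $L'$ over $L$. This gives lines $\ell_0\E\ell_0'$, with bases $a$ and $a'$, such that $\ell_0\equiv_Lk_0$. By Lemma~\ref{l:lines}(ii), $\ell_0$ and $k_0$ are connected.

From the sequence of pairs $(\ell_0,\ell_0')$, extract a sequence $(\ell,\ell')$ indiscernible over $xaa'$. Then $\ell\E\ell'$ are lines with bases $a$ and $a'$, and $u=\tp(\ell/x)$ is extracted from $\ell_0$. Let $v$ be a pattern extracted from $k_0$. Let $N\E N'$ be corresponding terms of $\ell$ and $\ell'$. By Lemma~\ref{l:patterns}, $u\to v$, and there is a line $k$ realizing $v$ with $\ell\to k$ and
\[
x\ind_Nk.
\]
Its base is $a=N(\alpha)$, and its terms are within $\delta$ of $x$.

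By Lemma~\ref{l:kim}, there is $N_1\E N$ with $N_1\ind_Nx$ and $N_1x''\equiv N'x$ for some $x''\E x$. Consider the partial type over $Nk$ that says
\[
z\equiv_NN_1\quad\text{and}\quad\exists k''\ \bigl(k''\E k\text{ and }zk''\equiv Nk\bigr).
\]
It is consistent along every coheir sequence in $\tp(k/N)$: apply Lemma~\ref{l:extend} to $N\E N_1$, with $B$ the whole sequence. So it has a realization $N_2$ with $N_2\ind_Nk$.

By the independence theorem, there is $N_3$ with $N_3\equiv_{Nx}N_1$ and $N_3\equiv_{Nk}N_2$. Thus there are $x_3\E x$ and $k_3\E k$ with
\[
N_3x_3\equiv N'x\qquad\text{and}\qquad N_3k_3\equiv Nk.
\]
The line $k_3$ has base $N_3(\alpha)$, and its terms are within $\delta$ of $x_3$. So $x_3$ is near $N_3(\alpha)$, and by invariance $x$ is near $N'(\alpha)=a'$.
\end{proof}

\begin{thm}\label{th:nonarch}
The topology $\tau$ has a basis at the identity consisting of $\tau$-open subgroups.
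\end{thm}

\begin{proof}
Let $U$ be the symmetric set of those $g\in G$ for which $g\alpha$ is adjacent to $\alpha$. Adjacency is an invariant relation on finite tuples, so it is definable. If $g_i\to1$ in $\tau$, then $d(h,g_ih)\to0$ for every $h\in G$. Hence every cluster point of $\tp(1,g_i)$ is the type of an $E$-equivalent pair, and eventually $g_i\in U$. So $U$ is a $\tau$-neighbourhood of $1$, and the subgroup $V$ that it generates is $\tau$-open.

The point $1\in\Xi_\alpha$ is near $\alpha$. If $g\in V$, then $g\alpha$ is joined to $\alpha$ by a chain of adjacent tuples, so $1$ is near $g\alpha$ by Proposition~\ref{p:transfer}. In particular, $d(1,y)\leq\delta$ for some $y\in\Xi_{g\alpha}$. Since $g\in\Xi_{g\alpha}$, we get $d(1,g)\leq2\delta$.

The tuple $\alpha$ was arbitrary, and $\delta$ tends to $0$ as it grows. So every $d$-ball about $1$ contains a $\tau$-open subgroup. The pseudometrics $d$ that we have considered generate $\tau$, and the theorem follows.
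\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i). By Theorem~\ref{th:metric}(ii), a coarser semigroup topology $\tau$ is a group topology. Let $D$ be the set of imaginaries with $\tau$-open stabilizer. It is invariant and definably closed. Every open subgroup of $G$ is the stabilizer of an imaginary, so $\tau=\tau_D$ by Theorem~\ref{th:nonarch}. For any invariant $D$, the stabilizer of $e$ is $\tau_D$-open exactly when $e\in\dcl(D)$. So the correspondence is an order isomorphism.

(ii). Necessity follows from Theorem~\ref{th:metric}(i). For sufficiency, let $\pi$ be a continuous homomorphism from $G$ onto a Hausdorff topological group. By (i), the pullback of the topology is some $\tau_D$. Let $X$ be the product of the countably many orbits contained in $D$, so that $\tau_D=\tau_X$. Each finite subproduct is a $\emptyset$-definable subset of $M\eq$, and so is stably embedded. Formulas are uniform limits of formulas that involve finitely many factors, so $X$ is stably embedded. By Proposition~\ref{p:se}, $\pi$ is open.
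\end{proof}

The last lemma of this section does not use $\NSOP_1$.

\begin{lem}\label{l:wei}
If $M$ has weak elimination of imaginaries and $G$ is transitive on $M$, then every $\emptyset$-definable $D\subseteq M\eq$ is stably embedded.
\end{lem}

\begin{proof}
We may assume that $D$ is infinite, so it contains a non-algebraic element. By weak elimination, $\acl(D)$ meets $M$, and by transitivity it contains $M$. Given a finite tuple $a$ in $M$, choose a finite $B\subseteq D$ for which the orbit $G_Ba$ is finite and as small as possible. All elements of this orbit have the same type over $D$. So every $a$-definable subset of $D^n$ is $G_B$-invariant, and hence $B$-definable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
For (i), the image of $G$ has a basis of open subgroups by Theorem~\ref{th:nonarch}, and their closures form such a basis in $H$. Part (ii) follows from Lemma~\ref{l:wei} and Theorem~\ref{th:main}(ii).
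\end{proof}

\section{An example without the strict order property}\label{s:example}

We now prove Theorem~\ref{th:example}. The structure carries a distance between its finite subsets, whose precision increases with their size. Using larger and larger tuples to hide infinitely many sorts in one is an idea of Hrushovski; compare \cite{CPZ}. An earlier theory without the strict order property that has non-eliminable hyperimaginaries is due to Casanovas and Wagner \cite{CW}.

\subsection{The structure}
Let $Y_n=\{k2^{-n}:0\leq k\leq2^n\}$. Let $F_{m,n}$ be the finite set of non-decreasing maps $f\colon Y_m\to Y_n$ with $f(1)=1$ and $f(t)>t$ for $t<1$. These maps are closed under composition and pointwise minimum. The constant map $\mathbf1$ is the largest element of $F_{m,n}$, and the least element moves points by at most $2^{-n}$.

The \emph{vertices} of a set $A$ are its non-empty finite subsets. A \emph{system} on $A$ assigns a map $f_{uv}\in F_{|u|,|v|}$ to each ordered pair of distinct vertices so that, with $f_{uu}=\mathrm{id}$,
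\[
f_{uw}\leq f_{vw}\circ f_{uv}.
\]
Systems are structures in a countable relational language, and each finite set carries finitely many of them.

Suppose that $A$ is finite and that such maps are given only for some pairs, called \emph{edges}. For $u\neq v$, let $f_{uv}$ be the minimum of the compositions along all paths from $u$ to $v$, or $\mathbf1$ if there is no path. Composition of non-decreasing maps distributes over finite minima, so this is a system. We call it the \emph{completion}. Each edge strictly increases values below $1$. Therefore
\begin{equation}\label{eq:long}
\text{a path with at least $2^n$ edges, through vertices of size at most $n$, has composition }\mathbf1.
\end{equation}

Let $A_1,A_2$ carry systems that agree on $A_1\cap A_2$. Take as edges the pairs of vertices lying in a single $A_i$. The completion extends both systems, because an excursion of a path into the other side starts and ends in $A_1\cap A_2$, and can be shortcut there. We call it the \emph{free amalgam} over $A_1\cap A_2$. So the finite systems form a Fra\"iss\'e class with strong amalgamation. Its limit $M$ is $\aleph_0$-categorical and has quantifier elimination, and $G=\Aut(M)$ is transitive.

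\begin{lem}
The theory of $M$ does not have the strict order property.
\end{lem}

\begin{proof}
Let $(a_i)$ be an indiscernible sequence of finite tuples. It suffices to find a cycle in which all consecutive pairs have the type of $(a_0,a_1)$. Let $C$ be the constant part of the sequence, let $n=|a_0\cup a_1|$, and let $m>2^n+1$. Take copies $A_i$ of $a_0$, for $i\in\mathbf Z/m\mathbf Z$, disjoint over $C$. Give each piece $A_i\cup A_{i+1}$ the system of $a_0\cup a_1$, and complete.

We check that the system on a given piece is unchanged. Consider a path between two of its vertices. By \eqref{eq:long}, we may assume that it has fewer than $2^n$ edges. Then it can be traced without using one of the other pieces. The remaining pieces form a chain, which maps onto $a_0,\dots,a_{m-1}$ and preserves all their edges. The inequalities in the original sequence now show that the path gives no smaller map.
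\end{proof}

\begin{lem}
The structure $M$ has weak elimination of imaginaries.
\end{lem}

\begin{proof}
Let $A,B\subseteq M$ be finite, $C=A\cap B$ and $V=\langle G_A,G_B\rangle$. We show that $V=G_C$. This suffices: every open subgroup then contains $G_C$ for a least finite $C$, and so preserves $C$ setwise.

Put $A_0=A$ and $B_0=B$. Let $A_{i+1}$ be a copy of $A_i$ over $B_i$, freely amalgamated over $B_i$ with everything constructed before. Obtain $B_{i+1}$ from $B_i$ in the same way over $A_{i+1}$. By induction, each pair $(A_i,B_i)$ is the image of $(A,B)$ under an element of $V$. The union of these sets is the completion of the chain of pieces $A_0\cup B_0$, $B_0\cup A_1$, and so on. A vertex not contained in $C$ lies in at most two pieces, and these are consecutive. So a path from $A_0$ to $A_m$ that avoids the vertices of $C$ has at least $m$ edges. By \eqref{eq:long}, for large $m$ the set $A_0\cup A_m$ is the free amalgam over $C$.

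As $G_A\leq V$, it follows that $V$ contains every $k\in G_C$ for which $kA$ and $A$ are freely amalgamated over $C$. Given $g\in G_C$, choose $k\in G_C$ with $kA$ freely amalgamated with $A\cup gA$ over $C$. Then $k$ and $g^{-1}k$ lie in $V$, and so does $g$.
\end{proof}

By Lemma~\ref{l:wei}, all $\emptyset$-definable subsets of $M\eq$ are stably embedded.

\subsection{The coarser topology}
Define an invariant metric on the vertices of $M$ by
\[
\rho(u,v)=\max\Bigl(\max_t\bigl(f_{uv}(t)-t\bigr),\ \max_t\bigl(f_{vu}(t)-t\bigr)\Bigr).
\]
In the metric completion, let $X$ be the set of limits of sequences of vertices whose sizes tend to infinity. Each vertex $u$ of size $n$ is within $2^{-n}$ of a vertex of size $n+1$: join $u$ to a new such vertex by the least maps in both directions, and complete. So $X$ is non-empty. The topology $\tau$ of pointwise convergence on $X$ is a group topology on $G$, coarser than the usual one.

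\begin{lem}
For every $x\in X$, every $\tau$-open subgroup $V$ contains an element $g$ with $\rho(gx,x)>1/2$.
\end{lem}

\begin{proof}
Choose $x_1=x,x_2,\dots,x_k\in X$ and $0<\eps<1/4$ such that $V$ contains all $g$ that move each $x_i$ by less than $3\eps$. Choose vertices $u_i$ with $\rho(u_i,x_i)<\eps$ and $2^{-|u_i|}<\eps$. Let $A=\bigcup_iu_i$ and $m=2^{|A|}$.

Take disjoint copies $A^0=A,A^1,\dots,A^m$ of the system on $A$. For each vertex $u$ of $A$, join its consecutive copies $u^j,u^{j+1}$ by the least maps in both directions, and complete. Projecting paths to $A$ shows that the system on each $A^j$ is unchanged. We have $\rho(u_i^j,u_i^{j+1})<\eps$, while $\rho(u_1^0,u_1^m)=1$ by \eqref{eq:long}.

Embed this system in $M$ over $A$, and let $g_j\in G$ extend the copy map $A\to A^j$, with $g_0=1$. Then $\rho(g_jx_i,g_{j+1}x_i)<3\eps$, so $g_j^{-1}g_{j+1}\in V$. Hence $g_m\in V$, and $\rho(g_mx,x)>1-2\eps>1/2$.
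\end{proof}

Thus $\tau$ has no basis of open subgroups at the identity, and is not of the form $\tau_D$. If $G\to\Iso(X)$ were open onto its image, the images of the open subgroups of $G$ would provide such a basis. So $G$ is not totally minimal, and Theorem~\ref{th:example} is proved.

The cycles that we found in $M$ have unbounded lengths, so the example leaves the following case open.

\begin{qst}
Does Theorem~\ref{th:main} hold for $\NSOP_n$ theories when $n\geq4$?
\end{qst}

\end{document}
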